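\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}

\newcommand\HH{\operatorname{HH}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\rad{\operatorname{rad}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\res{\operatorname{res}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\N{\mathcal{N}}
\newcommand\G{\mathcal{G}}
\newcommand\gen[1]{\langle #1\rangle}

\title{Self-injective counterexamples to the Snashall--Solberg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

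\hrulefill
\begin{abstract}
We show that the Hochschild cohomology ring modulo nilpotence of a tame self-injective algebra need not be finitely generated. Our smallest example is special biserial of dimension $16$. Its Yoneda algebra is noetherian and its complexity is $2$, which is the least possible value. The example comes from a necessary and sufficient condition for finite generation, valid for all quantized Brauer graph algebras whose socle relations have length at least $3$. We also obtain a symmetric counterexample of complexity $3$ and, in characteristic zero, one that is local, symmetric and Koszul with noetherian Yoneda algebra.
\end{abstract}

\textbf{Mathematics subject classification 2020:} 16E40, 16G10, 16S37

\textbf{Keywords:} Hochschild cohomology, self-injective algebras, Brauer graph algebras

\hrulefill

\section{Introduction}

In order to extend support varieties from finite groups to finite dimensional algebras, N.~Snashall and \O.~Solberg considered the quotient $\HH^*(\Lambda)/\N$ of the Hochschild cohomology ring by the ideal generated by its homogeneous nilpotent elements. They conjectured that this quotient is always a finitely generated algebra (see \cite{SS}). The conjecture holds for self-injective algebras of finite representation type \cite{GSS03}, for monomial algebras \cite{GSS06}, and for several families of self-injective special biserial algebras (see \cite{ST1,ST2,PS}). It was disproved by F.~Xu in characteristic $2$ \cite{Xu}. Snashall extended Xu's example to every characteristic, and asked for necessary and sufficient conditions for finite generation \cite{Sn}.

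Xu's algebra is not self-injective, whereas support varieties are mostly used for self-injective algebras, and especially for those of finite complexity. The self-injective algebras with badly behaved cohomology in \cite{BGMS,PS,ST2} involve a parameter that is not a root of unity. They are not counterexamples, because the parameter removes all non-nilpotent classes of positive degree and leaves $\HH^*(\Lambda)/\N=\Bbbk$. One can also pass from Xu's algebra to its trivial extension, by means of the projection morphisms of \cite{AGST}, but this gives no control on the complexity or the representation type. We know of no published counterexample that is self-injective of finite complexity.

In this article we give such counterexamples, among tame algebras. The parameters of a quantized Brauer graph algebra $\Lambda$ define a character $\lambda$ of the first homology group of the graph. Assuming that the socle relations have length at least $3$, we prove that $\HH^*(\Lambda)/\N$ fails to be finitely generated exactly when $\lambda$ has infinite order and takes a root of unity as value on some face (see Theorem \ref{thm:main}). This answers Snashall's question for these algebras. The failure occurs for suitable parameters on every graph with at least two independent cycles (see Corollary \ref{cor:graph}), already in dimension $16$ (see Example \ref{eg:16}). All these algebras have complexity $2$, and no counterexample has smaller complexity (see Proposition \ref{prop:cx1}). We then show that the conjecture also fails for symmetric algebras of finite complexity, even local and Koszul ones (see Theorems \ref{thm:sym} and \ref{thm:local}).

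Two limitations should be stated. Our counterexamples need a ground field containing a nonzero element that is not a root of unity, so the case of finite complexity over an algebraic extension of a finite field is not settled here. We also do not treat Brauer graph algebras with socle relations of length less than $3$.

Section \ref{sec:gen} contains the definitions and two general criteria. In Section \ref{sec:brauer} we state the main theorem, construct a minimal bimodule resolution out of copies of the Koszul complex of a quadratic monomial algebra, and deduce the theorem from Lemmas \ref{lem:E}, \ref{lem:exist} and \ref{lem:nec}. The symmetric examples are in Section \ref{sec:sym}.

Throughout, $\Bbbk$ is a field, paths are composed from left to right, and modules are right modules. If $\sigma$ is an algebra automorphism and $M$ is a bimodule, ${}_\sigma M$ denotes $M$ with the left action precomposed with $\sigma$.

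\section{Hochschild cohomology modulo nilpotence}
\label{sec:gen}

\subsection{Basic definitions}

Let $\Lambda$ be the quotient of the path algebra of a finite connected quiver by an admissible ideal, and let $S=\Lambda/\rad\Lambda$. The \textbf{Yoneda algebra} of $\Lambda$ is
\[ E=\Ext^*_\Lambda(S,S)=\HH^*\big(\Lambda,\operatorname{End}_\Bbbk(S)\big). \]
The \textbf{complexity} of $\Lambda$ is the least integer $c\geqslant 0$ such that $\dim E^m=O(m^{c-1})$. The functor $S\otimes_\Lambda-$ induces a morphism of graded algebras $\chi:\HH^*(\Lambda)\to E$. We say that $\Lambda$ satisfies \textbf{(Fg)} if $\HH^*(\Lambda)$ is a finitely generated algebra and $E$ is a finitely generated module over it (see \cite{EHSST}).

For a graded commutative algebra $R$, let $\N(R)$, or simply $\N$, be the ideal generated by the homogeneous nilpotent elements. Its component of degree $m$ is the set of nilpotent elements of $R^m$. The quotient $R/\N$ is commutative and has no nonzero homogeneous nilpotent element. Since the center of $\Lambda$ is local with residue field $\Bbbk$, we have $(\HH^*(\Lambda)/\N)^0=\Bbbk$.

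\begin{fact}[\cite{SS}]
\label{fact:chi}
The image of $\chi$ lies in the graded center of $E$, and every homogeneous element of the kernel of $\chi$ is nilpotent.
\end{fact}

\subsection{Two criteria}

\begin{prop}
\label{prop:cx1}
If $\Lambda$ has complexity at most $1$, then $\HH^*(\Lambda)/\N$ is finitely generated.
\end{prop}
\begin{proof}
By Fact \ref{fact:chi}, the algebra $Z=\HH^*(\Lambda)/\N$ is a quotient of the image of $\chi$, so $\dim Z^m$ is bounded. We may assume that $Z\neq\Bbbk$. Consider families $z_1,\dots,z_t$ of nonzero homogeneous elements of positive degree with $z_iz_j=0$ for $i\neq j$. After taking powers we may suppose that they have the same degree $e$. They are then linearly independent, since $z_i^2\neq0$. Hence $t$ is bounded, and we choose a family with $t$ maximal.

Set $z=z_1+\dots+z_t$. If $x$ is homogeneous of positive degree and $xz=0$, then $(xz_i)^2=0$, so $xz_i=0$ for all $i$, and $x=0$ by maximality. Thus multiplication by $z$ is injective from $Z^m$ to $Z^{m+e}$ for $m>0$. By boundedness it is bijective for large $m$, so $Z$ is a finite $\Bbbk[z]$-module.
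\end{proof}

\begin{lem}
\label{lem:notfg}
Let $R=\bigoplus_{m\geqslant0}R^m$ be a graded commutative algebra with $(R/\N)^0=\Bbbk$, endowed with a second grading $\delta$ with values in $\QQ$. Assume that
\begin{enumerate}[label=(\alph*)]
\item every non-nilpotent bihomogeneous element of positive degree has $\delta>0$;
\item there are non-nilpotent bihomogeneous elements of unbounded degree with bounded $\delta$.
\end{enumerate}
Then $R/\N$ is not finitely generated.
\end{lem}
\begin{proof}
The component of largest $\delta$ of a nilpotent element of $R^m$ is nilpotent. By induction so are all its components, and $\N$ is bihomogeneous. If $R/\N$ were finitely generated, it would be generated by finitely many nonzero bihomogeneous elements of positive degree. By (a) there is a constant $K$ such that $\deg\leqslant K\delta$ on these generators. The same inequality then holds on every nonzero bihomogeneous element of $R/\N$, which contradicts (b).
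\end{proof}

\section{Quantized Brauer graph algebras}
\label{sec:brauer}

\subsection{Generalities}

Let $H$ be a nonempty finite set, $\rho$ a permutation of $H$ and $\iota$ an involution without fixed points, such that $\rho$ and $\iota$ generate a transitive group. Put $\varphi=\iota\rho$, so that $\rho=\iota\varphi$. These data describe a connected ribbon graph $\G$. Its vertices, edges and \textbf{faces} are the orbits of $\rho$, $\iota$ and $\varphi$, respectively. We regard $h\in H$ as an oriented edge from the $\rho$-orbit of $h$ to that of $\iota h$. The sum of the elements of a face $F$ is then a cycle, and its class in $H_1(\G,\ZZ)$ is also denoted by $F$.

Let $\Gamma$ be the quiver whose vertices are the edges $[h]=\{h,\iota h\}$ of $\G$, with an arrow $h:[h]\to[\rho h]=[\varphi h]$ for every $h\in H$. The only arrows that can follow $h$ are $\rho h$ and $\varphi h$. Consider the quadratic monomial algebra
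\[ A=\Bbbk\Gamma/\big(h\cdot\varphi h \mid h\in H\big). \]
It has a basis formed by the idempotents $e_i$ and the paths $h\cdot\rho h\cdots\rho^{n-1}h$ with $n\geqslant1$.

Fix a map $\ell:H\to\ZZ$, constant on $\rho$-orbits, with $\rho^{\ell(h)}h=h$. \textbf{We assume that $\ell(h)\geqslant3$ for all $h$.} Fix also scalars $c_h\in\Bbbk^\times$ for $h\in H$, and set
\[ D_h=\rho h\cdots\rho^{\ell(h)-1}h,\qquad C_h=hD_h,\qquad f=\sum_{h\in H}c_hC_h . \]
The \textbf{quantized Brauer graph algebra} of these data (\textit{cf.} \cite{GSSn}) is
\[ \Lambda=A/(f)=A/\big(c_hC_h+c_{\iota h}C_{\iota h}\mid h\in H\big). \]
The assignment $h\mapsto c_h/c_{\iota h}$ is a $1$-cochain on $\G$, so it defines a character
\[ \lambda:H_1(\G,\ZZ)\to\Bbbk^\times . \]

Put $q_h=c_h/c_{\rho h}$ and $q(h,n)=q_hq_{\varphi h}\cdots q_{\varphi^{n-1}h}$. Let $\sigma$ be the automorphism of $A$ fixing the $e_i$ with $\sigma(h)=q_hh$. It fixes every $C_h$, so it descends to $\Lambda$. We will constantly use the identities
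\begin{equation}
\label{eq:basic}
D_hh=C_{\rho h},\qquad \sigma(D_h)=q_h^{-1}D_h,\qquad \rho^{-1}h\cdot D_{\varphi^{-1}h}=0,\qquad D_{\varphi h}\cdot\rho h=0,\qquad D_{\varphi h}D_h=0 .
\end{equation}
Since $\rho=\iota\varphi$, we also have $\prod_{h\in F}q_h=\lambda(F)$ for every face $F$.

\begin{fact}
\label{fact:alg}
The element $f$ is not a zero divisor of $A$, and $fa=\sigma(a)f$ for all $a\in A$. The algebra $\Lambda$ is self-injective and special biserial, of dimension $\sum_h\ell(h)$.
\end{fact}
\begin{proof}
We have $fh=c_h\,hC_{\rho h}$ and $hf=c_{\rho h}\,hC_{\rho h}$. The first assertion follows from this and from the basis of $A$. The ideal $(f)$ is spanned by the elements $e_if$ and the paths $h\cdot\rho h\cdots\rho^{n-1}h$ with $n>\ell(h)$. So $\Lambda$ has a basis formed by the $e_i$, the paths with $1\leqslant n<\ell(h)$, and one $C_h$ for each edge.

Choose signs $\kappa_h$ with $\kappa_{\iota h}=-\kappa_h$. Let $\tau$ be the linear form on $\Lambda$ with $\tau(C_h)=\kappa_h/c_h$ that vanishes on the remaining basis elements. The pairing $\tau(ab)$ matches each basis path with its complement in a cycle $C_h$, so it is nondegenerate and $\Lambda$ is Frobenius. It is special biserial by its presentation.
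\end{proof}

In particular, $\Lambda$ is tame when $\Bbbk$ is algebraically closed \cite{WW}.

\begin{fact}
\label{fact:inner}
Let $k\geqslant1$. Then $\lambda^k=1$ if and only if there are scalars $\varepsilon_i\in\Bbbk^\times$, indexed by the vertices of $\Gamma$, such that $q_h^k\varepsilon_{[\varphi h]}=\varepsilon_{[h]}$ for all $h\in H$.
\end{fact}
\begin{proof}
The equations say that $b_h=c_h^k/\varepsilon_{[h]}$ is constant on $\rho$-orbits. Giving $\varepsilon$ is thus the same as giving a function $b$ on the vertices of $\G$ with $(c_h/c_{\iota h})^k=b_h/b_{\iota h}$. Such a function exists exactly when $\lambda^k=1$.
\end{proof}

Let $W$ be the abelian group generated by $H$, subject to the relations that $C_h$ and $C_{\iota h}$ have the same sum of arrows. By transitivity all the $C_h$ have the same class $\omega\in W$. The algebras $A$ and $\Lambda$ are graded by $W$, and we call this grading the \textbf{weight}. The cohomology rings inherit it, where a class has weight $\gamma$ if it lowers weights by $\gamma$. The rule $h\mapsto q_h$ defines a character $q$ of $W$ with $q(\omega)=1$, and the rule $h\mapsto1/\ell(h)$ defines a homomorphism $\nu:W\to\QQ$ with $\nu(\omega)=1$. For a class of degree $m$ and weight $\gamma$ we put
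\begin{equation}
\label{eq:delta}
\delta=m-2\nu(\gamma).
\end{equation}

\subsection{The main result}

\begin{thm}
\label{thm:main}
The algebra $\Lambda$ has complexity $2$ and its Yoneda algebra is noetherian. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $\lambda$ has finite order, then $\Lambda$ satisfies (Fg);
\item if $\lambda(F)$ is not a root of unity for any face $F$, then $\HH^*(\Lambda)/\N=\Bbbk$;
\item if $\lambda$ has infinite order and $\lambda(F)$ is a root of unity for some face $F$, then $\HH^*(\Lambda)/\N$ is not finitely generated.
\end{enumerate}
\end{thm}

The proof is given in Subsection \ref{subsec:proof}. We first record two consequences.

\begin{cor}
\label{cor:graph}
Assume that $\Bbbk^\times$ has an element of infinite order, and fix $\G$ and $\ell$. Then $\HH^*(\Lambda)/\N$ is finitely generated for all choices of the scalars $c_h$ if and only if $H_1(\G,\ZZ)$ has rank at most $1$.
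\end{cor}
\begin{proof}
Every character of $H_1(\G,\ZZ)$ comes from some choice of scalars. If the rank is at least $2$, there is a nonzero homomorphism $H_1(\G,\ZZ)\to\ZZ$ vanishing on a given face, and it yields a character as in (iii). If the rank is $0$, we are in case (i). If the rank is $1$, Euler's formula shows that $\G$ is planar with two faces. Each of them generates $H_1(\G,\ZZ)$, so (iii) cannot occur.
\end{proof}

\begin{eg}
\label{eg:16}
Take $H=\{x,\alpha,y,\beta\}$, $\rho=(x\ \alpha\ y\ \beta)$, $\iota=(x\ \alpha)(y\ \beta)$ and $\ell=4$. The quiver has a loop $x$ at a vertex $1$, a loop $y$ at a vertex $2$, and arrows $\alpha:1\to2$ and $\beta:2\to1$. For $c_x=c_\alpha=c_y=1$ and $c_\beta=\zeta$, the algebra $\Lambda$ has dimension $16$ and relations
\[ x^2,\qquad y^2,\qquad \alpha\beta,\qquad \beta\alpha,\qquad x\alpha y\beta+\alpha y\beta x,\qquad y\beta x\alpha+\zeta\,\beta x\alpha y . \]
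The faces are $\{x\}$, $\{y\}$ and $\{\alpha,\beta\}$, and $\lambda$ takes on them the values $1$, $\zeta^{-1}$ and $\zeta$. Hence $\HH^*(\Lambda)/\N$ is not finitely generated if $\zeta$ is not a root of unity.
\end{eg}

\subsection{A minimal bimodule resolution}

For $h\in H$ and $n\geqslant1$, let $\gen{h,n}$ be the generator of the projective $A$-bimodule $Ae_{[h]}\otimes e_{[\varphi^nh]}A$. It corresponds to the path $h\cdot\varphi h\cdots\varphi^{n-1}h$ of $\Gamma$ and has the same weight. Let $P_n$ be the direct sum of these bimodules over $h\in H$. Let $P_0=\bigoplus_iAe_i\otimes e_iA$, with generators $\gen{i}$, and write $\gen{h,0}=\gen{[h]}$. The Koszul bimodule complex of $A$ is $P_\bullet$, with differential
\begin{equation}
\label{eq:d}
d\gen{h,n}=h\gen{\varphi h,n-1}+(-1)^n\gen{h,n-1}\,\varphi^{n-1}h .
\end{equation}
It is a resolution of $A$ (\textit{cf.} \cite{Ba}). Indeed, $S\otimes_AP_\bullet$ resolves $S$, because the right annihilator of $h$ in $e_{[\varphi h]}A$ is $(\varphi h)A$, and the graded Nakayama lemma applies.

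We pass from $A$ to $\Lambda$ by the construction of Shamash and Eisenbud \cite{Sh,Ei}, in a twisted bimodule form. Call a map $u:P_\bullet\to P_\bullet$ \textbf{semilinear} if $u(axb)=\sigma(a)u(x)b$ for $a,b\in A$. For a nonzero path of $A$, put
\[ \Delta(h_1\cdots h_r)=\sum_{j=1}^r h_1\cdots h_{j-1}\gen{h_j,1}h_{j+1}\cdots h_r . \]
Define semilinear maps $T$ and $s$, of degrees $0$ and $1$, by
\begin{align}
T\gen{h,n}&=f\gen{h,n}-q(h,n)\gen{h,n}f\qquad(n\geqslant0),\notag\\
s\gen{i}&=\sum_{[h]=i}c_h\Delta(C_h),\notag\\
s\gen{h,n}&=c_{\iota h}D_{\varphi^{-1}h}\gen{\varphi^{-1}h,n+1}+(-1)^nq(h,n)\,c_{\varphi^nh}\gen{h,n+1}D_{\varphi^nh}\qquad(n\geqslant1).\label{eq:s}
\end{align}

\begin{lem}
\label{lem:homotopy}
We have $ds+sd=T$ and $s^2=0$.
\end{lem}
\begin{proof}
It suffices to evaluate on generators. The identity $ds\gen{i}=f\gen{i}-\gen{i}f$ is a telescoping sum. Let $n\geqslant1$, and write $g=\varphi^{-1}h$, $v=\varphi^{n-1}h$ and $u=\varphi^nh$. Note that $\rho g=\iota h$ and $\rho v=\iota u$. By \eqref{eq:d} and \eqref{eq:s},
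\[ ds\gen{h,n}=c_{\iota h}C_{\iota h}\gen{h,n}-q(h,n)c_u\gen{h,n}C_u+Z, \]
where
\[ Z=(-1)^{n+1}c_{\iota h}D_g\gen{g,n}v+(-1)^nq(h,n)c_u\,h\gen{\varphi h,n}D_u . \]
So we must show that
\begin{equation}
\label{eq:sd}
sd\gen{h,n}=c_hC_h\gen{h,n}-q(h,n)c_{\iota u}\gen{h,n}C_{\iota u}-Z .
\end{equation}
The left side is $q_hh\,s\gen{\varphi h,n-1}+(-1)^n\big(s\gen{h,n-1}\big)v$. For $n\geqslant2$, \eqref{eq:sd} follows by substituting \eqref{eq:s} and using $q_hc_{\rho h}=c_h$ and $q(h,n-1)c_v=q(h,n)c_{\iota u}$. For $n=1$ the left side is
\[ c_h\big(h\Delta(C_{\rho h})-\Delta(C_h)h\big)+q_hc_{\varphi h}\,h\Delta(C_{\varphi h})-c_{\iota h}\Delta(C_{\iota h})h . \]
Applying $\Delta$ to $hC_{\rho h}=C_hh$ shows that the first bracket equals $C_h\gen{h,1}-\gen{h,1}C_{\rho h}$. The relations of $A$ give $h\Delta(C_{\varphi h})=h\gen{\varphi h,1}D_{\varphi h}$ and $\Delta(C_{\iota h})h=D_g\gen{g,1}h$. This proves \eqref{eq:sd}.

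For $n\geqslant1$, the element $s^2\gen{h,n}$ is a sum of four terms. Two of them contain $D_gD_{\varphi^{-1}g}$ or $D_{\varphi u}D_u$, and vanish by \eqref{eq:basic}. The other two are $D_g\gen{g,n+2}D_u$ multiplied by
\[ (-1)^{n+1}c_{\iota h}q_g^{-1}q(g,n+1)c_u\qquad\text{and}\qquad(-1)^nq(h,n)c_uc_{\iota h}, \]
and they cancel.

Finally, consider a term $a\gen{h',1}b$ of $\Delta(C_h)$. By \eqref{eq:basic}, the first summand of $s\gen{h',1}$ contributes only if $a$ is trivial, and the second only if $b$ is trivial. With $g=\varphi^{-1}h$, the first arrow of $C_h$ contributes $c_hc_{\iota h}D_g\gen{g,2}D_h$ to $s^2\gen{[h]}$. The last arrow of $C_{\iota h}=D_gg$ contributes the opposite element. Hence $s^2\gen{i}=0$.
\end{proof}

The maps $d$ and $s$ descend to $\bar P_\bullet=\Lambda\otimes_AP_\bullet\otimes_A\Lambda$, where they anticommute. Put
\[ Q_m=\bigoplus_{n+2k=m}{}_{\sigma^{-k}}\bar P_n\qquad(n,k\geqslant0), \]
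and call the summands with a given $k$ the $k$-th \textbf{layer}. We shift the weights of this layer by $k\omega$. Let $\partial=d+s$, where $d$ preserves each layer, and $s$ maps layer $k$ to layer $k-1$ and is zero on layer $0$. Then $\partial$ is a weight preserving morphism of $\Lambda$-bimodules with $\partial^2=0$.

\begin{prop}
\label{prop:res}
The complex $(Q_\bullet,\partial)$ is a minimal projective bimodule resolution of $\Lambda$.
\end{prop}
\begin{proof}
The complex $X=P_\bullet\otimes_A\Lambda$ is a resolution of $\Lambda$ by projective left $A$-modules. On it $T$ is left multiplication by $f$, which is injective with cokernel $\bar P_\bullet$, and which vanishes on $H_0(X)=\Lambda$. The long exact sequence gives $H_0(\bar P_\bullet)=\Lambda$ and $H_n(\bar P_\bullet)=0$ for $n\geqslant2$. It also shows that the connecting map $H_1(\bar P_\bullet)\to H_0(X)$ is bijective. Since $dsx=fx$ for $x\in X_0$, the inverse of the connecting map is induced by $s$.

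In the spectral sequence of the filtration by layers, $H_0$ of layer $k$ therefore cancels $H_1$ of layer $k-1$ for all $k\geqslant1$. Only $H_0$ of layer $0$ remains. Minimality is clear from \eqref{eq:d} and the definition of $s$.
\end{proof}

\subsection{The Yoneda algebra and the image of $\chi$}

By Proposition \ref{prop:res}, the algebra $E$ has a basis dual to the generators of $Q_\bullet$. Let $y_{h,n,k}\in E^{n+2k}$ be dual to the generator $\gen{h,n}$ of layer $k$, so that $y_{h,0,k}=y_{\iota h,0,k}$. From \eqref{eq:delta} and $\ell\geqslant3$ we get
\begin{equation}
\label{eq:deltay}
\delta(y_{h,n,k})=\sum_{j=0}^{n-1}\Big(1-\frac{2}{\ell(\varphi^jh)}\Big)\geqslant\frac n3 .
\end{equation}
Let $w\in E^2$ be the sum of the distinct elements $y_{h,0,1}$. For the Yoneda algebras of Brauer graph algebras in general, see \cite{GSST}. We only need the following.

\begin{lem}
\label{lem:E}
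\begin{enumerate}[label=(\alph*)]
\item We have $y_{h,n,k}w=y_{h,n,k+1}$.
\item There is a sign $\epsilon$ such that $wy=q(\gamma)^{\epsilon}\,yw$ for every $y\in E$ of weight $\gamma$.
\item The restriction morphism $\res:E\to\Ext^*_A(S,S)$ is surjective with kernel $Ew$.
\item Let $F$ be a face, $n$ a positive multiple of $|F|$, and $x=\sum_{h\in F}\varepsilon_hy_{h,n,0}$ with all $\varepsilon_h\neq0$. Then $\res(x)$ is not nilpotent. Given one such element for each face, $\Ext^*_A(S,S)$ is a finite left module over the algebra generated by their restrictions.
\end{enumerate}
\end{lem}
\begin{proof}
The map that sends layer $k$ identically to layer $k-1$, and kills layer $0$, is a morphism of bimodule complexes $Q_\bullet\to{}_{\sigma^{-1}}Q_\bullet$ of degree $-2$. After applying $S\otimes_\Lambda-$ it becomes a lifting of $w$, which gives (a).

The same map defines a natural transformation from the identity of the derived category to the functor $-\otimes_\Lambda{}_{\sigma^{-1}}\Lambda[2]$, whose value at $S$ is $w$. On a graded module the twist is undone by rescaling each homogeneous component by the corresponding value of $q$ or of $q^{-1}$. So the twist multiplies a class of weight $\gamma$ by $q(\gamma)^{\epsilon}$, for a fixed sign $\epsilon$. Naturality gives (b).

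The restriction is induced by the canonical map from $P_\bullet$ to layer $0$, and (c) follows from (a).

Finally, $\Ext^*_A(S,S)$ is the quadratic dual of $A$. Its basis $\res(y_{h,n,0})$ multiplies, up to signs and the order of the factors, by concatenation of paths along a face, all other products of elements of positive degree being zero. Thus $\res(x)^j=\sum_{h\in F}\pm\varepsilon_h^j\res(y_{h,jn,0})$. Moreover, multiplication by $\res(x)$ sends $\res(y_{h,n',0})$, for $h\in F$ and $n'\geqslant1$, to a nonzero multiple of $\res(y_{h,n+n',0})$. This proves (d).
\end{proof}

A Hochschild cochain on $Q_\bullet$ is a family of maps $\theta_k:\bar P_\bullet\to\Lambda$ such that $\theta_k(axb)=\sigma^k(a)\theta_k(x)b$. It is a cocycle if and only if
\begin{equation}
\label{eq:cocycle}
\theta_kd+\theta_{k-1}s=0\qquad\text{for all }k\geqslant0,
\end{equation}
where $\theta_{-1}=0$. The coefficient of $y_{h,n,k}$ in $\chi(\theta)$ is the coefficient of $e_{[h]}$ in $\theta_k\gen{h,n}$.

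\begin{lem}
\label{lem:exist}
\begin{enumerate}[label=(\alph*)]
\item Let $k\geqslant1$ with $\lambda^k=1$. There is a class in $\HH^{2k}(\Lambda)$ whose image under $\chi$ is $zw^k$, with $z$ a unit of $E^0$.
\item Let $F$ be a face, let $j\geqslant2$ be even and $k\geqslant0$, and assume that $\lambda(F)^j=\lambda(F)^k=1$. Put $n=j|F|$. There is a non-nilpotent homogeneous class $\theta^{F,j,k}\in\HH^{n+2k}(\Lambda)$ with
\[ \chi(\theta^{F,j,k})=\sum_{h\in F}\varepsilon_hy_{h,n,k},\qquad\varepsilon_h\in\Bbbk^\times . \]
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $\varepsilon$ as in Fact \ref{fact:inner}. Set $\theta_k\gen{i}=\varepsilon_ie_i$, and let $\theta$ vanish on all other generators. Then $\theta_kd\gen{h,1}=(q_h^k\varepsilon_{[\varphi h]}-\varepsilon_{[h]})h=0$. Also $\theta_ks=0$, since the image of $s$ has no component in $\bar P_0$.

For (b), since $\lambda(F)^k=1$, we can choose nonzero scalars $\varepsilon_h$, for $h\in F$, with $\varepsilon_{\varphi h}=q_h^{-k}\varepsilon_h$. Set $\theta_k\gen{h,n}=\varepsilon_he_{[h]}$ for $h\in F$, and let $\theta$ vanish on all other generators. This cochain is homogeneous for the weight. As $n\geqslant2$, only two instances of \eqref{eq:cocycle} need checking, both with $h\in F$. Since $n$ is even and $\varphi^nh=h$, the first is
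\[ \theta_kd\gen{h,n+1}=(q_h^k\varepsilon_{\varphi h}-\varepsilon_h)h=0 . \]
For the second, put $g=\varphi^{-1}h=\varphi^{n-1}h$. Then $q(h,n-1)c_g=\lambda(F)^jc_g/q_g=\lambda(F)^jc_{\iota h}$, so
\[ \theta_ks\gen{h,n-1}=\big(c_{\iota h}q_g^{-k}\varepsilon_g-q(h,n-1)c_g\varepsilon_h\big)D_g=c_{\iota h}\varepsilon_h\big(1-\lambda(F)^j\big)D_g=0 . \]
Hence $\theta$ is a cocycle.

Write $\chi(\theta)=xw^k$ with $x=\sum_{h\in F}\varepsilon_hy_{h,n,0}$. This element is central by Fact \ref{fact:chi}, so its $r$-th power is $x^rw^{kr}$. That power is nonzero by parts (a) and (d) of Lemma \ref{lem:E}.
\end{proof}

\begin{lem}
\label{lem:nec}
Let $\theta$ be a Hochschild cocycle of degree $n+2k>0$, and suppose that $y_{h,n,k}$ occurs in $\chi(\theta)$ with nonzero coefficient.
\begin{enumerate}[label=(\alph*)]
\item If $n=0$, then $\lambda^k=1$.
\item If $n\geqslant1$, then $\lambda(F)$ is a root of unity, where $F$ is the face containing $h$.
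\end{enumerate}
\end{lem}
\begin{proof}
For $g\in H$, let $\varepsilon_g$ be the coefficient of $y_{g,n,k}$. Evaluate \eqref{eq:cocycle} on $\gen{g,n+1}$. Since $\ell\geqslant3$, the paths $D$ in \eqref{eq:s} lie in $\rad^2\Lambda$. Therefore
\[ q_g^k\varepsilon_{\varphi g}\,g-(-1)^n\varepsilon_g\,\varphi^ng\equiv0\pmod{\rad^2\Lambda}. \]
The arrows are linearly independent modulo $\rad^2\Lambda$. So, whenever $\varepsilon_g\neq0$,
\begin{equation}
\label{eq:nec}
\varphi^ng=g\qquad\text{and}\qquad\varepsilon_{\varphi g}=(-1)^nq_g^{-k}\varepsilon_g .
\end{equation}
If $n=0$, then $\varepsilon_g$ depends only on $[g]$, and by transitivity no $\varepsilon_g$ vanishes. Fact \ref{fact:inner} gives (a).

If $n\geqslant1$, iterating \eqref{eq:nec} around $F$ gives $\lambda(F)^k=\pm1$. This proves (b) for $k\geqslant1$. Suppose that $k=0$. By Fact \ref{fact:chi}, $\chi(\theta)$ commutes with $w$. Parts (a) and (b) of Lemma \ref{lem:E} then force $q(h,n)=1$. As $\varphi^nh=h$, this means that $\lambda(F)^{n/|F|}=1$.
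\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

The number of generators of $Q_m$ grows linearly with $m$, so $\Lambda$ has complexity $2$. By Lemma \ref{lem:E}, $w$ is a normal element of $E$ and not a zero divisor, with $E/(w)=\Ext^*_A(S,S)$. This quotient is noetherian, being a finite module over the central subalgebra generated by suitable powers of the cycles around the faces. The associated graded ring of $E$ for the $w$-adic filtration is a skew polynomial ring over $E/(w)$, and the filtration is finite in each degree. Hence $E$ is noetherian.

\emph{Case (i).} Choose an even $j\geqslant2$ with $\lambda^j=1$. Let $R\subseteq\HH^*(\Lambda)$ be the commutative subalgebra generated by the classes $\theta^{F,j,0}$, for all faces $F$, and by the class of Lemma \ref{lem:exist}(a) with $k=j$. The left module $E/Ew^j$ has a finite filtration whose factors are isomorphic to $E/Ew$ up to a shift. By Lemma \ref{lem:E}(d), $E/R^{>0}E$ is then finite dimensional, so $E$ is a finite $R$-module. Every simple $\Lambda$-bimodule is a direct summand of $\operatorname{End}_\Bbbk(S)$. By induction on the length, $\HH^*(\Lambda,M)$ is a finite $R$-module for every finite dimensional bimodule $M$. Taking $M=\Lambda$ gives (Fg).

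\emph{Case (ii).} Here $\lambda$ has infinite order. By Lemma \ref{lem:nec}, $\chi$ vanishes in positive degrees. Fact \ref{fact:chi} gives $\HH^*(\Lambda)/\N=\Bbbk$.

\emph{Case (iii).} We apply Lemma \ref{lem:notfg} with the grading \eqref{eq:delta}. A non-nilpotent bihomogeneous class of positive degree has nonzero image under $\chi$. Since $\lambda$ has infinite order, Lemma \ref{lem:nec}(a) shows that this image is a combination of elements $y_{h,n,k}$ with $n\geqslant1$. So $\delta>0$ by \eqref{eq:deltay}, and condition (a) holds.

Now fix a face $F$ and an even $j\geqslant2$ with $\lambda(F)^j=1$. The classes
\begin{equation}
\label{eq:family}
\theta^{F,j,rj},\qquad r\geqslant0,
\end{equation}
are not nilpotent and have unbounded degree. By \eqref{eq:deltay} they all have the same value of $\delta$. So condition (b) holds, and $\HH^*(\Lambda)/\N$ is not finitely generated. \qed

\begin{eg}
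In Example \ref{eg:16}, assume that $\zeta$ is not a root of unity and that $\Bbbk$ has characteristic different from $2$. By Lemmas \ref{lem:exist} and \ref{lem:nec} and by \eqref{eq:nec}, the image of $\chi$ has a basis formed by $1$ and the $y_{x,n,k}$ with $n\geqslant2$ even and $k\geqslant0$. These elements have distinct bidegrees. Putting $u=y_{x,2,0}$, we see that $u^jw^k$ is a nonzero multiple of $y_{x,2j,k}$. Hence
\[ \HH^*(\Lambda)/\N\cong\Bbbk\oplus u\,\Bbbk[u,w],\qquad\deg u=\deg w=2 . \]
This ring has the same shape as the one found by Xu and Snashall \cite{Xu,Sn}.
\end{eg}

\section{Symmetric counterexamples}
\label{sec:sym}

\subsection{An example of complexity three}

\begin{thm}
\label{thm:sym}
Let $\Lambda$ be as in case (iii) of Theorem \ref{thm:main}. There is a symmetric algebra $B$ of dimension $2\dim\Lambda$ and complexity $3$ such that $\HH^*(B)/\N$ is not finitely generated.
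\end{thm}
\begin{proof}
Let $\tau$ be the form in the proof of Fact \ref{fact:alg}. It satisfies $\tau(ab)=\tau(b\mu(a))$, where $\mu$ is the automorphism fixing the $e_i$ with
\[ \mu(h)=\frac{\tau(C_h)}{\tau(C_{\rho h})}\,h=\pm q_h^{-1}h . \]
It is given by a character of $W$ that is trivial on $\omega$. Let $B=\Lambda\oplus\Lambda t$, with $t^2=0$ and $ta=\mu(a)t$. This is the trivial extension of $\Lambda$, and the form $a+bt\mapsto\tau(b)$ makes it a symmetric algebra.

Left multiplication by $t$ turns the $\Lambda$-$B$-bimodules ${}_{\mu^{-k}}B$, for $k\geqslant0$, into a resolution of $\Lambda$. Its tensor product with the minimal resolution of $S$ over $\Lambda$ is the minimal resolution of $S$ over $B$. So $\dim\Ext^m_B(S,S)=\sum_{j\leqslant m}\dim E^j$, and $B$ has complexity $3$.

Restricting bar cochains to $\Lambda$ and composing with $B\to\Lambda$ gives an algebra morphism $\pi:\HH^*(B)\to\HH^*(\Lambda)$, the projection morphism of \cite{AGST}. If $t$ is given weight zero, then $\pi$ preserves weights. Its image $R$ is thus a bigraded subalgebra.

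Represent a class of \eqref{eq:family} by a homogeneous bar cocycle $\theta$ of degree $m$. The character of $\mu$ takes the value $(\pm\lambda(F)^{-1})^j=1$ on its weight, so $\theta$ commutes with $\mu$. Hence the formula
\[ \tilde\theta(a_1t^{i_1},\dots,a_mt^{i_m})=\theta\big(a_1,\mu^{i_1}(a_2),\dots,\mu^{i_1+\dots+i_{m-1}}(a_m)\big)\,t^{i_1+\dots+i_m} \]
defines a cocycle of $B$, and $\pi(\tilde\theta)=\theta$. So $R$ contains all the classes \eqref{eq:family}, and Lemma \ref{lem:notfg} applies to $R$ as it did to $\HH^*(\Lambda)$. Therefore $R/\N(R)$, which is a quotient of $\HH^*(B)/\N$, is not finitely generated.
\end{proof}

\subsection{A local Koszul example}

We use two published results. First, for a Koszul algebra the image of $\chi$ is the whole graded center of the Yoneda algebra \cite{BGSS}. Second, over every field there is a linear representation $V$ of a group $U=\mathbb{G}_a^r$ such that $\Sym(V)^U$ is not finitely generated. The second statement is Nagata's counterexample to Hilbert's fourteenth problem \cite{Na}, obtained over arbitrary fields by Totaro \cite{To}.

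\begin{thm}
\label{thm:local}
Assume that $\Bbbk$ has characteristic zero. There is a local symmetric Koszul algebra $L$ of finite complexity, whose Yoneda algebra is a noetherian domain, such that $\HH^*(L)/\N$ is not finitely generated.
\end{thm}
\begin{proof}
Take $U$ and $V$ as above. Dividing $U$ by the kernel of the action, we may assume that the action is faithful. Adding a trivial summand to $V$ if necessary, we may assume that $d=\dim V+r+1$ is odd. Let $\gamma_1,\dots,\gamma_r\in\operatorname{SL}(V)$ be the images of the standard basis of $\ZZ^r\subseteq U(\Bbbk)$, and put $\gamma_0=(\gamma_1\cdots\gamma_r)^{-1}$. Since $\ZZ^r$ is Zariski dense in $U$, the $\gamma_i$ have the same invariants as $U$.

Let $C=\Sym(V)[t_0,\dots,t_r]$ be the skew polynomial ring in which the $t_i$ commute and $t_iv=\gamma_i(v)t_i$ for $v\in V$. It is a noetherian domain. It is quadratic with a PBW basis, and hence Koszul (see \cite{PP}, Chapter 4). Let $L$ be its quadratic dual, a local Koszul algebra whose Yoneda algebra is $C$, up to reversing the product. In particular $L$ has complexity $d$.

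The algebra $L$ is the tensor product of the exterior algebras on $V^*$ and on $\tau_0,\dots,\tau_r$, with the commutation rule $\tau_i\xi=-(\xi\circ\gamma_i^{-1})\tau_i$ for $\xi\in V^*$. Projection onto the one-dimensional component $L_d$ is a Frobenius form. Since $\det\gamma_i=1$ and $\gamma_0\cdots\gamma_r=1$, we have $ab=(-1)^{d-1}ba=ba$ for $a\in L_1$ and $b\in L_{d-1}$. So $L$ is symmetric.

As $C$ is a domain, its graded center is the even part of its center. By \cite{BGSS} and Fact \ref{fact:chi}, this even part is isomorphic to $\HH^*(L)/\N$. The center of $C$ is homogeneous in each $t_i$. A nonzero element $p\,t_0^{a_0}\cdots t_r^{a_r}$, with $p\in\Sym(V)$, is central if and only if $p$ is invariant and $\gamma_0^{a_0}\cdots\gamma_r^{a_r}=1$. The last condition means that $a_0=\dots=a_r$. So the center is $\Sym(V)^U[t_0\cdots t_r]$, and $\HH^*(L)/\N$ surjects onto the even part of $\Sym(V)^U$.

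If this even part were finitely generated, it would be noetherian. The odd part is zero or embeds in it, by multiplication by a nonzero odd invariant, so it would be a finite module. Then $\Sym(V)^U$ would be finitely generated, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGST} I. Assem, M. A. Gatica, R. Schiffler and R. Taillefer, \emph{Hochschild cohomology of relation extension algebras}, J. Pure Appl. Algebra \textbf{220} (2016), 2471--2499.

\bibitem{Ba} M. J. Bardzell, \emph{The alternating syzygy behavior of monomial algebras}, J. Algebra \textbf{188} (1997), 69--89.

\bibitem{BGMS} R.-O. Buchweitz, E. L. Green, D. Madsen and \O. Solberg, \emph{Finite Hochschild cohomology without finite global dimension}, Math. Res. Lett. \textbf{12} (2005), 805--816.

\bibitem{BGSS} R.-O. Buchweitz, E. L. Green, N. Snashall and \O. Solberg, \emph{Multiplicative structures for Koszul algebras}, Q. J. Math. \textbf{59} (2008), 441--454.

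\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{EHSST} K. Erdmann, M. Holloway, N. Snashall, \O. Solberg and R. Taillefer, \emph{Support varieties for selfinjective algebras}, $K$-Theory \textbf{33} (2004), 67--87.

\bibitem{GSSn} E. L. Green, S. Schroll and N. Snashall, \emph{Group actions and coverings of Brauer graph algebras}, Glasg. Math. J. \textbf{56} (2014), 439--464.

\bibitem{GSST} E. L. Green, S. Schroll, N. Snashall and R. Taillefer, \emph{The Ext algebra of a Brauer graph algebra}, J. Noncommut. Geom. \textbf{11} (2017), 537--579.

\bibitem{GSS03} E. L. Green, N. Snashall and \O. Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3387--3393.

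\bibitem{GSS06} E. L. Green, N. Snashall and \O. Solberg, \emph{The Hochschild cohomology ring modulo nilpotence of a monomial algebra}, J. Algebra Appl. \textbf{5} (2006), 153--192.

\bibitem{Na} M. Nagata, \emph{On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 459--462.

\bibitem{PS} A. Parker and N. Snashall, \emph{A family of Koszul self-injective algebras with finite Hochschild cohomology}, J. Pure Appl. Algebra \textbf{216} (2012), 1245--1252.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{Sh} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\bibitem{Sn} N. Snashall, \emph{Support varieties and the Hochschild cohomology ring modulo nilpotence}, Proceedings of the 41st Symposium on Ring Theory and Representation Theory, 2009, 68--82.

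\bibitem{SS} N. Snashall and \O. Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. (3) \textbf{88} (2004), 705--732.

\bibitem{ST1} N. Snashall and R. Taillefer, \emph{The Hochschild cohomology ring of a class of special biserial algebras}, J. Algebra Appl. \textbf{9} (2010), 73--122.

\bibitem{ST2} N. Snashall and R. Taillefer, \emph{Hochschild cohomology of socle deformations of a class of Koszul self-injective algebras}, Colloq. Math. \textbf{119} (2010), 79--93.

\bibitem{To} B. Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos. Math. \textbf{144} (2008), 1176--1198.

\bibitem{WW} B. Wald and J. Waschb\"usch, \emph{Tame biserial algebras}, J. Algebra \textbf{95} (1985), 480--500.

\bibitem{Xu} F. Xu, \emph{Hochschild and ordinary cohomology rings of small categories}, Adv. Math. \textbf{219} (2008), 1872--1893.

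\end{thebibliography}

\end{document}
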